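\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathcal{F}}
\def\QS{Q\Sigma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\QSt}{QSt}

\title[Pseudo-rotations over aspherical bases]{Quantum Steenrod operations, a Fuchs relation, and pseudo-rotations over aspherical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
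We show that if $N$ is a closed symplectically aspherical manifold of positive dimension then $\mathbb{C}P^m\times N$ has no nondegenerate Hamiltonian pseudo-rotation. The same holds with $\mathbb{C}P^m$ replaced by any closed monotone manifold whose small quantum cohomology is generically semisimple (for instance a monotone toric manifold or a Grassmannian), or by an arbitrary closed monotone manifold of dimension at most $\dim N$, and it holds for a class of fibrations as well as for products. These examples include many uniruled manifolds, on which the earlier obstructions to pseudo-rotations vanish. The proof obtains a congruence modulo $p$ for Conley--Zehnder indices from a Fuchs relation for the quantum connection, and shows that this congruence is incompatible with the equidistribution of $p\theta$ modulo $1$.
\end{abstract}
\maketitle

\section{Introduction}

A Hamiltonian diffeomorphism $\phi$ of a closed symplectic manifold $(M,\omega)$ will be called a \emph{pseudo-rotation} if, for every $k\geq 1$, the contractible fixed points of $\phi^k$ are nondegenerate and their number is $\dim H^*(M;\Q)$, the least value that the Arnold conjecture permits. A generic element of a torus acting in Hamiltonian fashion with isolated fixed points is an example, and the Anosov--Katok method produces others with much more complicated dynamics \cite{LRS}. These maps are the basic counterexamples to the Conley conjecture, and it is a standing problem to decide which manifolds carry them (see \cite{GG18},\cite{CGG22},\cite{Sh20},\cite{BSWX}).

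The known obstructions detect a shortage of holomorphic spheres. The strongest one, due to Bai--Shelukhin--Wilkins--Xu \cite{BSWX}, says that a manifold with a pseudo-rotation is geometrically uniruled. Such obstructions disappear as soon as $M$ is multiplied by $S^2$. Thus, while the torus $T^{2d}$ has long been known to have no pseudo-rotation \cite{SZ}, to our knowledge the question has been open for $S^2\times T^{2d}$, and more generally for the product of $\mathbb{C}P^m$ with a symplectically aspherical manifold. In this paper we answer it. The natural setting for the argument is the following.

\begin{dfn}\label{fibdfn}
A \emph{monotone fibration over an aspherical base} is a smooth fiber bundle $\pi\co M\to N$ with connected fiber $X$, where $(M,\omega)$ is monotone and $(N,\omega_N)$ is symplectically aspherical, such that
\begin{itemize}
\item[(i)] $\pi$ is pseudoholomorphic for some pair of almost complex structures tamed by $\omega$ and $\omega_N$; and
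\item[(ii)] the restriction $H^*(M;\Q)\to H^*(X;\Q)$ is surjective.
\end{itemize}
\end{dfn}

By (i) the fiber $X$ is symplectic, and it is monotone. We say that $X$ has \emph{generically semisimple small quantum cohomology} if there is a homomorphism $\chi\co H_2(X;\Z)/\mathrm{torsion}\to\C^{\times}$ such that $H^*(X;\C)$ is a direct sum of fields under the quantum product in which a sphere in class $A$ has weight $\chi(A)$.

\begin{theorem}\label{main}
Let $\pi\co M\to N$ be a monotone fibration over an aspherical base, with fiber $X$ and with $\dim N>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $X$ has generically semisimple small quantum cohomology; or
\item[(b)] $\dim N\geq\dim X$.
\end{itemize}
Then $(M,\omega)$ has no pseudo-rotation.
\end{theorem}

Theorem \ref{main} is proven in Section \ref{proofsec}. The product of a monotone manifold with a symplectically aspherical one satisfies Definition \ref{fibdfn}. So does the projective bundle, or any Grassmann bundle, of a complex vector bundle over $N$, equipped with a Thurston form in the class $c_1^{\mathrm{vert}}+C\pi^*[\omega_N]$ for $C$ large. Condition (a) holds for Grassmannians \cite{Ab} and for monotone toric manifolds (\cite[Theorem 4.1]{OT}; see \cite[Section 7]{U} for the formulation in terms of $\chi$). Hence:

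\begin{cor}\label{maincor}
Let $N$ be a closed symplectically aspherical manifold of positive dimension. There is no pseudo-rotation on $X\times N$ if $X$ is a projective space, a complex Grassmannian or a monotone toric manifold, or if $X$ is any closed monotone manifold with $\dim X\leq\dim N$. There is also none on the projective and Grassmann bundles over $N$ just described.
\end{cor}

The assumption $\dim N>0$ cannot be dropped, since projective spaces, Grassmannians and toric manifolds all have pseudo-rotations.

\subsection{Relation to earlier work}

For symplectically aspherical manifolds the Conley conjecture was proven by Salamon--Zehnder \cite{SZ} in the nondegenerate case and by Ginzburg \cite{Gi} in general. Ginzburg--G\"urel \cite{GG19} showed that it can fail only if $\omega$ and $c_1$ are both positive on some spherical class. \c{C}ineli--Ginzburg--G\"urel \cite{CGG22} and Shelukhin \cite{Sh20},\cite{Sh21} showed that a pseudo-rotation of a monotone manifold forces the quantum Steenrod square of the point class to be deformed; \cite{BSWX} continues this line for general manifolds. None of these results excludes $\mathbb{C}P^m\times N$. Such products do appear in \cite{GG14}, where infinitely many periodic orbits are found under a restriction on $\dim N$ and the assumption that there is a hyperbolic fixed point. Theorem \ref{main} makes no assumption on the type of the fixed points.

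We take from \cite{CGG22},\cite{Sh20},\cite{Sh21} the idea of playing the action filtration of a pseudo-rotation against quantum Steenrod operations, and from \cite{GG09} the augmented action. The twisting of Floer complexes that we use to reach a semisimple point is a form of the ``small deformation'' of Usher \cite{U}; Bai--Xu \cite{BX} used such twistings in characteristic $p$ in their work on the Hofer--Zehnder conjecture. The essential algebraic tool is the theorem of Seidel--Wilkins \cite{SW} that quantum Steenrod operations commute with the quantum connection. For a different use of that connection modulo $p$, see \cite{PS}.

\subsection{Plan of the proof, and its limits}

Suppose that $\phi$ is a pseudo-rotation, and let $S$ be the set of its fixed points of least augmented action. After $\phi$ is replaced by an iterate, $S$ spans an ideal in quantum cohomology. In Section \ref{levelsec} we show that this ideal is annihilated by every class of positive degree coming from $N$, so that it is really an ideal in the quantum cohomology of the fiber. (This step is a Floer-theoretic relative of the theorem of Browder--Hsiang \cite{BH} on group actions and the fundamental group.)

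For a large prime $p$, the $p$th iterates of the points of $S$ span a subconnection of the quantum connection modulo $p$. Its determinant is a rank one connection with two singular points, and comparing the exponents at these points, as in the classical Fuchs relation, gives
\begin{equation}\label{introcong}
\sum_{x\in S}\mu(\bar x^p)\equiv-\tfrac12\dim N\cdot\#S\pmod p
\end{equation}
for the Conley--Zehnder indices. So along the primes the left side stays a fixed nonzero distance from the corresponding sum of mean indices. For nondegenerate orbits, however, this difference averages to zero.

Section \ref{steensec} collects what we need about quantum Steenrod operations. Section \ref{algsec} proves the Fuchs relation, which is pure algebra. Section \ref{floersec} treats the Floer theory of a pseudo-rotation, and Sections \ref{levelsec} and \ref{proofsec} complete the argument.

Theorem \ref{main} does not establish the Conley conjecture for these manifolds. It leaves open the possibility of a map with finitely many periodic points that are degenerate or more numerous than the Arnold bound. We also do not know whether the theorem holds when both (a) and (b) fail; see Remark \ref{lastrmk}.

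\subsection{Conventions and notation}\label{conv}
\begin{itemize}
\item[(A)] Manifolds are closed and connected. \emph{Monotone} means that $[\omega]=\lambda c_1$ on $\pi_2$ for some $\lambda>0$, and we rescale so that $\lambda=1$. \emph{Symplectically aspherical} means that $[\omega]$ and $c_1$ both vanish on $\pi_2$. We write $\dim X=2m$, $\dim N=2d$ and $n=m+d$.
\item[(B)] $p$ is an odd prime and $\K=\mathbb{F}_p$. We always assume that $p>n+1$, that the integral cohomologies of $M,N,X$ have no $p$-torsion, and that $H^*(M;\K)\to H^*(X;\K)$ is onto. This excludes finitely many primes.
\item[(C)] $\Lambda=\K[q^{\pm1}]$ and $R=\Lambda[t]$, where $q$ and $t$ have degree $2$. Every graded $\Lambda$-module is free. We write $\ord$ for the order of vanishing at $q=0$ on the field $\K(q,t)$, so $\ord t=0$. Since $R$ contains no negative powers of $t$,
\begin{equation}\label{degbound}
0\neq f\in R\mbox{ homogeneous}\quad\Longrightarrow\quad\ord f\leq\tfrac12\deg f.
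\end{equation}
\item[(D)] A \emph{twist} is a homomorphism $\chi\co H_2(M;\Z)\to\K^{\times}$. Given one, a sphere in class $A$ is always counted with weight $\chi(A)q^{c_1(A)}$. This defines the quantum product $\ast$ on $QH(M)=H^*(M;\K)\otimes\Lambda$, and likewise on $QH(X)$.
\item[(E)] A contractible $1$-periodic orbit $x$ of a Hamiltonian $H$, capped by a disc $u$, is denoted $\bar x$. We put $\val(\bar x)=\int u^*\omega-\int_0^1H(s,x(s))\,ds$, which is the negative of the action. The Conley--Zehnder index $\mu$ is normalized to equal $n$ at a maximum of a small Morse function. The mean index is $\Delta$, and the degree is $|\bar x|=n-\mu(\bar x)$. Attaching a sphere in class $A$ raises $\val$ by $c_1(A)$ and lowers $\mu$ and $\Delta$ by $2c_1(A)$. The iterate $\bar x^k$ always carries the iterated capping.
\end{itemize}

\section{Quantum Steenrod operations}\label{steensec}

The cohomology of $B\Z/p$ is $\K[t]\langle\theta\rangle$, where $\theta$ is an exterior generator of degree $1$. We will use the operations below only modulo $\theta$. The quantum connection is the operator
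\[ \nabla=tq\partial_q+c_1(M)\ast \]
on $QH(M)[t]$. It is homogeneous of degree $2$.

\begin{theorem}[Seidel--Wilkins \cite{SW}]\label{swthm}
To each homogeneous $b\in QH(M)$ there is associated an $R$-linear endomorphism $\QS_b$ of $QH(M)[t]$, of degree $p|b|$, with the following properties.
\begin{itemize}
\item[(i)] $\QS_b$ is additive in $b$, $\QS_{qb}=q^p\QS_b$, and $\QS_1$ is the identity.
\item[(ii)] $\QS_b\circ\QS_{b'}=\pm\QS_{b\ast b'}$, with the sign $+$ if $b$ or $b'$ has even degree.
\item[(iii)] $\QS_b$ commutes with $\nabla$.
\item[(iv)] Modulo $t$, $\QS_b$ is quantum multiplication by $b^{\ast p}$. If $b\in H^*(M;\K)$ then $\QS_b$ involves only nonnegative powers of $q$, and modulo $q$ it is the cup product with the total Steenrod power $\St(b)$.
\end{itemize}
\end{theorem}

In \cite{SW} each class $A$ has its own monomial $q^A$. The statement above results from substituting $\chi(A)q^{c_1(A)}$ for it, which respects (i) and (ii) because $\chi^p=\chi$. Monotonicity makes all sums finite. Additivity, which in general holds after multiplication by $t$, holds exactly because $QH(M)[t]$ has no $t$-torsion.

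We write $\QSt(b)=\QS_b(1)$. As $p>n+1$, the reduced powers $P^i$ with $i>0$ vanish on $M$ and $N$ for dimensional reasons, so
\begin{equation}\label{classical}
\St(b)=c_b\,t^{|b|(p-1)/2}\,b\qquad\mbox{with }c_b\in\K^{\times}.
\end{equation}
It follows that if $e_0=1,e_1,e_2,\ldots$ is a homogeneous basis of $H^*(M;\K)$, then the matrix expressing the $\QSt(e_j)$ in terms of the $e_j$ has entries in $\K[q,t]$ and is diagonal and nonsingular at $q=0$.

From now on we regard $H^*(N;\K)$ as a subring of $H^*(M;\K)$ by means of $\pi^*$.

\begin{lemma}\label{inert}
Let $\gamma\in H^*(N;\K)$ be homogeneous. Then for all $a$ we have $\gamma\ast a=\gamma\cup a$ and $\QS_{\gamma}(a)=\St(\gamma)\cup a$. Moreover the restriction $QH(M)\to QH(X)$ is a ring homomorphism.
\end{lemma}

\begin{proof}
Recall that $\QS_b$ counts, $\Z/p$-equivariantly, perturbed holomorphic maps $u\co S^2\to M$ with the input at $0$, the output at $\infty$, and a copy of $b$ at each $p$th root of unity. We compute it using an almost complex structure for which $\pi$ is pseudoholomorphic and inhomogeneous terms tangent to the fibers. For any solution $u$, and for any bubble, the composition with $\pi$ is then a pseudoholomorphic sphere in $N$, and so is constant. The linearized operator at $u$ is an extension of the standard $\bar\partial$-operator on the trivial bundle $u^*\pi^*TN$, which is surjective, by the vertical operator. So regularity can be achieved by the usual perturbations made in the fiber direction.

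On these moduli spaces the $p+2$ evaluation maps agree after composition with $\pi$. The equivariant class $\gamma^{\otimes p}$ is therefore pulled back through the diagonal of $N^p$, on which it restricts, by definition, to $\St(\gamma)$. This class may equally well be pulled back by the evaluation at $\infty$. Hence $\QS_{\gamma}=\St(\gamma)\cup\QS_1$, which is the formula claimed. The same argument with three marked points gives $\gamma\ast a=\gamma\cup a$.

Finally, $(a\ast b)|_X$ is computed by constraining the output to cycles in a generic fiber $X$. This confines the sphere to that fiber, so the count is the one defining $a|_X\ast b|_X$.
\end{proof}

Let $\beta\in H^{2d}(N;\K)$ be the generator. By the Leray--Hirsch theorem $H^*(M;\K)$ is free over $H^*(N;\K)$. Poincar\'e duality on $N$ then shows that the annihilator of $H^{>0}(N;\K)$ in $H^*(M;\K)$ is $\beta H^*(M;\K)$, and that $\beta a\mapsto a|_X$ identifies this annihilator with $H^*(X;\K)$. By Lemma \ref{inert} we obtain an isomorphism of $QH(M)$-modules
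\begin{equation}\label{iota}
\iota\co\beta\,QH(M)\to QH(X),\qquad\iota(\beta a)=a|_X.
\end{equation}
It lowers degrees by $2d$, takes ideals of $QH(M)$ to ideals of $QH(X)$, and takes multiplication by $c_1(M)$ to multiplication by $c_1(X)$.

\begin{lemma}\label{twist}
Suppose that $X$ has generically semisimple small quantum cohomology. Then for all large $p$ there is a twist for which $QH(X)$ is a direct sum of graded fields, all concentrated in even degrees.
\end{lemma}

\begin{proof}
Classes of odd degree are nilpotent, so $X$ has none. Choose $\eta_1,\ldots,\eta_s\in H^2(M;\Z)$ restricting to a basis of $H^2(X;\Q)$, and put $\chi_z(A)=\prod_iz_i^{\eta_i(A)}$ for $z\in(\C^{\times})^s$. Every homomorphism $H_2(X;\Z)/\mathrm{torsion}\to\C^{\times}$ is the restriction of some $\chi_z$. As $X$ is monotone, the structure constants of the $\chi_z$-weighted product at $q=1$ are Laurent polynomials in $z$ with integer coefficients. So is the discriminant of the trace form, and by hypothesis it is not identically zero. Choose nonzero integers $z_i$ at which it does not vanish. For large $p$ neither the $z_i$ nor the discriminant vanish modulo $p$, so the reduction of $\chi_z$ is a twist for which the algebra at $q=1$ is semisimple. Because $q$ has degree $2$, the algebra $QH(X)$ is obtained from this one by tensoring with $\Lambda$.
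\end{proof}

\section{A Fuchs relation for ideals}\label{algsec}

Exterior powers in this section are taken over $R$ or its fraction field, ignoring the grading. We extend $\nabla$ to them as $tq\partial_q+C$, where $C$ is the derivation induced by $c_1(M)\ast$.

\begin{prop}\label{fuchs}
Let $B\subset QH(M)$ be a graded ideal with homogeneous basis $a_1,\ldots,a_r$, and let $b_1,\ldots,b_r$ be part of a homogeneous $R$-basis of $QH(M)[t]$. Put $w=b_1\wedge\cdots\wedge b_r$, and suppose that
\[ \QSt(a_1)\wedge\cdots\wedge\QSt(a_r)=g\,w\qquad\mbox{with }\ord g=0. \]
Then $\nabla w=\alpha w$ for some $\alpha\in\K\cdot q$.
\end{prop}

\begin{proof}
Let $\mathcal{O}\subset\K(q,t)$ be the ring of elements with $\ord\geq0$. By the remark following (\ref{classical}), the $\QSt(e_j)$ form a basis of $H^*(M;\K)\otimes\mathcal{O}$. So we may write
\[ \nabla1=c_1(M)=\sum_jf_j\QSt(e_j),\qquad f_j\in\mathcal{O}, \]
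where only classes $e_j$ of even degree occur. Setting $q=0$ shows that $f_0\in q\mathcal{O}$, since $c_1(M)$ has no component of degree zero. By Theorem \ref{swthm}(ii),(iii), for homogeneous $a$ we have
\[ \nabla\QSt(a)=\QS_a(\nabla1)=\sum_jf_j\QSt(e_j\ast a). \]

Let $\Omega=\QSt(a_1)\wedge\cdots\wedge\QSt(a_r)$. Because $B$ is an ideal and $\QSt$ raises scalars to the $p$th power, the last formula gives
\[ \nabla\Omega=\rho\,\Omega,\qquad\rho=\sum_jf_j\cdot\big(\tr(e_j\ast|_B)\big)^p. \]
The $j$th trace is an element of $\Lambda$ of degree $|e_j|$, so it is a multiple of $q^{|e_j|/2}$. Together with $f_0\in q\mathcal{O}$, this shows that $\rho\in q\mathcal{O}$.

Since $\Omega=gw$, we get $\nabla w=\alpha w$ with $\alpha=\rho-tq(\partial_qg)/g$. Since $\ord g=0$, this lies in $q\mathcal{O}$. On the other hand $w$ belongs to a homogeneous basis of the $r$th exterior power of $QH(M)[t]$, and $\nabla$ preserves that module. So $\alpha$ is an element of $R$ of degree $2$, that is, a linear combination of $q,\,t,\,t^2q^{-1},\ldots$. Of these monomials only the first lies in $q\mathcal{O}$.
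\end{proof}

The coefficient of $t$ in $\alpha$ has just been found to vanish by looking at $q=0$. We now compute the same coefficient at $t=0$.

\begin{cor}\label{fuchscor}
In the situation of Proposition \ref{fuchs}, suppose that the $b_i$ have even degree and lie in $\beta\,QH(M)[t]$. Suppose also that the Poincar\'e pairing of $X$ is nondegenerate on the span of the elements $\iota(b_i|_{t=0})$. Then
\[ \sum_{i=1}^r\big(|b_i|-2d-m\big)\equiv0\pmod p. \]
\end{cor}

\begin{proof}
Use $\iota$ to regard the $b_i$ as elements of $QH^{ev}(X)[t]$. The Poincar\'e pairing of $X$ induces a symmetric form $\langle\cdot,\cdot\rangle$ on the $r$th exterior power. This form is constant in $q$, and $C$ is self-adjoint for it. Write $w=w_0+tw_1+\cdots$. As $\alpha$ does not involve $t$, the equation $\nabla w=\alpha w$ gives
\[ (C-\alpha)w_0=0,\qquad q\partial_qw_0+(C-\alpha)w_1=0. \]
Therefore
\[ q\partial_q\langle w_0,w_0\rangle=2\langle q\partial_qw_0,w_0\rangle=-2\langle w_1,(C-\alpha)w_0\rangle=0. \]
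Now $\langle w_0,w_0\rangle$ is the Gram determinant of the elements $\iota(b_i|_{t=0})$. It is nonzero by hypothesis and has degree $2\sum_i(|b_i|-2d)-2mr$. So it is a nonzero multiple of $q^E$, where $E=\sum_i(|b_i|-2d-m)$, and $q\partial_qq^E=0$ means that $p$ divides $E$.
\end{proof}

\section{Floer theory of a pseudo-rotation}\label{floersec}

Let $\phi$ be a pseudo-rotation of $M$ generated by $H$, and let $\F$ be its set of contractible fixed points. This is also the set of contractible fixed points of each $\phi^k$, and all $\phi^k$ with $k\neq0$ are pseudo-rotations. Fix a capping $\bar x$ for each $x\in\F$, and put $v_x=\val(\bar x)$.

\subsection{Indices and levels}

Define
\[ o_x(k)=\mu(\bar x^k)-k\Delta(\bar x),\qquad\ell(x)=v_x+\tfrac12\Delta(\bar x). \]
Neither depends on the capping. We call $\ell(x)$ the \emph{level} of $x$; it is the negative of the augmented action of \cite{GG09}. The level of $x$ as a fixed point of $\phi^k$ is $k\ell(x)$. The definitions give
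\begin{equation}\label{star}
\val(\bar x^k)=kv_x=k\ell(x)+\tfrac12\big(|\bar x^k|-n\big)+\tfrac12o_x(k).
\end{equation}

Because all iterates are nondegenerate, the iteration formula for the Conley--Zehnder index (see for instance \cite[Section 2.1]{CGG26}) takes the form
\begin{equation}\label{saw}
o_x(k)=\sum_j\big(1-2\{k\theta_{x,j}\}\big)\qquad(k\neq0).
\end{equation}
Here $\{\cdot\}$ is the fractional part, and the $\theta_{x,j}$ are at most $n$ irrational numbers. In particular $|o_x(k)|\leq n$.

\begin{lemma}\label{osc}
Let $S\subset\F$ and $O(k)=\sum_{x\in S}o_x(k)$.
\begin{itemize}
\item[(i)] If $O(k)\leq c$ for all large $k$ then $c\geq0$. If this holds with $c=0$ then $O$ vanishes identically.
\item[(ii)] If $O(p)=c$ for all large primes $p$ then $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_0\neq0$ be an integer of either sign. There are arbitrarily large $k$ for which all of the $k\theta_{x,j}$ are as close as we like to $k_0\theta_{x,j}$ modulo $1$. No $k_0\theta_{x,j}$ is an integer, so (\ref{saw}) and the hypothesis of (i) give $O(k_0)\leq c$. Since $O(-k_0)=-O(k_0)$, (i) follows.

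By Vinogradov's theorem (see \cite[Chapter 21]{IK}), $p\theta$ is equidistributed modulo $1$ as $p$ runs over the primes, for any irrational $\theta$. So each term of (\ref{saw}) has average zero over the primes, which proves (ii).
\end{proof}

\subsection{The power map}

Fix $p$ and a twist $\chi$. The Floer complex $CF(H)$ is the free $\Lambda$-module on the capped orbits $\bar x$, where attaching a sphere in class $A$ acts as multiplication by $\chi(A)q^{c_1(A)}$. The valuation of a chain is the minimum of the valuations of its terms, with $\val(q^l\bar x)=l+v_x$. There is a PSS isomorphism $QH(M)\to HF(H)$ (\cite{PSS}; see \cite[Section 3]{U} for twisted coefficients). Comparing ranks shows that the differential vanishes. So we get a homogeneous basis $\{a_x\}_{x\in\F}$ of $QH(M)$, with $a_x$ corresponding to $\bar x$. In the same way, the Hamiltonian $H^{(p)}$ generating $\phi^p$ gives a basis $\{a'_x\}$, with $a'_x$ corresponding to $\bar x^p$.

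Under the PSS isomorphism, quantum multiplication by a class $e\in H^*(M;\K)$ becomes the cap product, which counts Floer cylinders of index $|e|$ meeting a cycle dual to $e$. If $|e|>0$ these cylinders are not stationary, so they have positive energy. Let $\ep>0$ be the least positive number of the form $l+v_y-v_x$ with $l\in\Z$ and $x,y\in\F$. It does not depend on $p$ or $\chi$. We conclude that
\begin{equation}\label{cap}
\mbox{if $|e|>0$ and }e\ast a_x=\sum_y\Gamma_{yx}a_y,\mbox{ then }\ord\Gamma_{yx}\geq v_x-v_y+\ep.
\end{equation}

We also need the $\Z/p$-equivariant theory. The equivariant complex and the power map are due to Seidel \cite{Se} and Shelukhin--Zhao \cite{SZh}, and were extended to monotone manifolds in \cite{Sh22}. For the comparison with quantum Steenrod operations see \cite{Wi},\cite{Sh21} when $p=2$, and \cite{AS},\cite{BSWX} for general $p$.

\begin{theorem}\label{package}
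Let $M$ be monotone, and let $H$ and $H^{(p)}$ be nondegenerate.
\begin{itemize}
\item[(i)] There is an equivariant Floer complex $CF(H^{(p)})\otimes\K[t]\langle\theta\rangle$ whose differential is $R$-linear and does not lower $\val$, where $t$ and $\theta$ have valuation zero. Its cohomology $HF_{\Z/p}(H^{(p)})$, and that of each subcomplex $\{\val\geq s\}$, is a module over $H^*(B\Z/p;\K)$. To lowest order in the degree in $t$ and $\theta$, the differential is the ordinary one and the module structure is the evident one.
\item[(ii)] There is an equivariant PSS isomorphism of $R\langle\theta\rangle$-modules
\[ QH(M)[t]\langle\theta\rangle\to HF_{\Z/p}(H^{(p)}), \]
which reduces to the ordinary one modulo $t$ and $\theta$.
\item[(iii)] There is a power map $HF(H)\to HF_{\Z/p}(H^{(p)})$, which takes a class having a representative with $\val\geq s$ to a class having a representative with $\val\geq ps$. Under the PSS isomorphisms it becomes the total quantum Steenrod operation, whose reduction modulo $\theta$ is $\QSt$.
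\end{itemize}
\end{theorem}

These constructions are usually written with power series in $t$. In the monotone case each further power of $t$ in a fixed degree comes with a factor $q^{-1}$, so the energy estimates allow only finitely many terms. The moduli spaces involved decompose according to homotopy class, so the twist can be inserted throughout. It is compatible with the power map because $\chi^p=\chi$.

Say that a square matrix $A$ over $\K(q,t)$, indexed by $\F$ or by a subset of $\F$, has \emph{height at least $h$} if
\[ \ord A_{yx}\geq p(v_x-v_y)+h\qquad\mbox{for all }x,y. \]
Heights add under multiplication. If $A$ has height at least $0$ then $\ord\det A\geq0$. If in addition $\ord\det A=0$, then $A^{-1}$ has height at least $0$ by Cramer's rule.

\begin{prop}\label{isom}
There is an $R$-basis $\{b_x\}_{x\in\F}$ of $QH(M)[t]$, with $b_x$ homogeneous of degree $|\bar x^p|$ and $b_x|_{t=0}=a'_x$, such that the matrix $P$ defined by
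\[ \QSt(a_x)=\sum_yP_{yx}b_y \]
has height at least $0$ and satisfies $\ord\det P=0$.
\end{prop}

\begin{proof}
The equivariant complex is free of rank $2\#\F$ over $R$. By Theorem \ref{package}(ii) so is its cohomology, and therefore its differential vanishes.

Consider the matrix expressing the classes $\bar x^p\otimes1$ and $\theta\cdot(\bar x^p\otimes1)$ in terms of the basis $\{\bar x^p\otimes1,\bar x^p\otimes\theta\}$. It is the identity modulo $t$, and it does not lower $\val$. Its determinant thus has degree $0$, equals $1$ at $t=0$, and has $\ord\geq0$, so it equals $1$. By Cramer's rule the inverse matrix does not lower $\val$ either. Consequently $HF_{\Z/p}(H^{(p)})/\theta$ is free over $R$ on the classes $\bar x^p\otimes1$, and an element with $\val\geq s$ projects to a combination of terms $t^iq^l\,\bar y^p\otimes1$ with $l+pv_y\geq s$.

Let $b_x$ correspond to $\bar x^p\otimes1$ under the equivariant PSS isomorphism modulo $\theta$. Theorem \ref{package}(iii) now says exactly that $P$ has height at least $0$. In particular $\ord\det P\geq0$.

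We next compute this order. The determinants of the bases $\{a_x\}$ and $\{b_x\}$ relative to $\{e_j\}$ are homogeneous units of $R$, so they are nonzero multiples of $q^s$ and $q^{s'}$ for some integers $s,s'$. Poincar\'e duality gives $\sum_j|e_j|=n\,\#\F$, so comparing degrees yields
\[ 2s=-\sum_{x\in\F}\mu(\bar x),\qquad2s'=-\sum_{x\in\F}\mu(\bar x^p). \]
The determinant of $\{\QSt(e_j)\}$ relative to $\{e_j\}$ has order $0$, by the remark following (\ref{classical}). Hence
\[ \ord\det P=ps-s'=\frac12\sum_{x\in\F}\big(\mu(\bar x^p)-p\mu(\bar x)\big). \]
So the right side is nonnegative. The same conclusion holds for the pseudo-rotation $\phi^{-1}$, for which all of the indices change sign. The right side is therefore zero.
\end{proof}

\section{The extremal level}\label{levelsec}

Let $S\subset\F$ be the set of fixed points of maximal level, and let $r=\#S\geq1$. Let $\delta$ be the difference between the maximal level and the next one, with $\delta=\infty$ if $S=\F$. Passing from $\phi$ to $\phi^k$ with $k>0$ leaves $S$ unchanged and multiplies $\delta$ by $k$. \emph{Throughout this section we assume that $\delta>2n$.} Put
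\[ B=\bigoplus_{x\in S}\Lambda a_x,\qquad B'=\bigoplus_{x\in S}\Lambda a'_x,\qquad O(k)=\sum_{x\in S}o_x(k). \]

\begin{lemma}\label{block}
$B$ and $B'$ are ideals of $QH(M)$. Moreover $P_{yx}=0$ whenever $x\in S$ and $y\notin S$, and the determinant $g$ of the block $P_S=(P_{yx})_{x,y\in S}$ has $\ord g=0$.
\end{lemma}

\begin{proof}
Let $x\in S$ and $y\notin S$. Suppose that in (\ref{cap}) we have $\Gamma_{yx}\neq0$. Then $\ord\Gamma_{yx}=\frac12(|e|+|\bar x|-|\bar y|)$, so (\ref{cap}) and (\ref{star}) give
\[ \tfrac12|e|\geq\ell(x)-\ell(y)+\tfrac12\big(o_x(1)-o_y(1)\big)\geq\delta-n>n. \]
This is impossible since $|e|\leq2n$. So $B$ is an ideal, and the same argument applied to $\phi^p$ shows that $B'$ is one.

Suppose next that $P_{yx}\neq0$. This entry has degree $p|\bar x|-|\bar y^p|$, so (\ref{degbound}) and Proposition \ref{isom} give $p(v_x-v_y)\leq\frac12(p|\bar x|-|\bar y^p|)$. Substitute (\ref{star}) with $k=1$ for $x$ and with $k=p$ for $y$. We obtain
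\[ 0\geq p\big(\ell(x)-\ell(y)\big)-\tfrac12(p-1)n+\tfrac12\big(p\,o_x(1)-o_y(p)\big)\geq p(\delta-n), \]
which is again impossible.

Thus $P$ is block triangular. Both diagonal blocks have height at least $0$, so their determinants have nonnegative orders. These orders add up to $\ord\det P=0$, so both vanish.
\end{proof}

\begin{prop}\label{kill}
If $p>2n/\ep$ then $b_x\in\beta\,QH(M)[t]$ and $a_x\in\beta\,QH(M)$ for all $x\in S$.
\end{prop}

\begin{proof}
Let $\gamma\in H^*(N;\K)$ be homogeneous of positive degree. Let $\Gamma$ be the matrix of $\gamma\ast$ in the basis $\{a_x\}$, and let $\Gamma'$ be the matrix of $\gamma\cup$ in the basis $\{b_x\}$. By Theorem \ref{swthm}(ii), Lemma \ref{inert} and (\ref{classical}), for homogeneous $a$ we have
\begin{equation}\label{cartan}
\QSt(\gamma\ast a)=\pm c_{\gamma}t^{|\gamma|(p-1)/2}\,\gamma\cup\QSt(a).
\end{equation}
In matrix form this reads
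\[ c_{\gamma}t^{|\gamma|(p-1)/2}\,\Gamma'=P\,\Gamma^{(p)}D\,P^{-1}, \]
where $\Gamma^{(p)}$ is obtained by raising the entries of $\Gamma$ to the $p$th power and $D$ is a diagonal matrix of signs. By (\ref{cap}), $\Gamma^{(p)}$ has height at least $p\ep$. By Proposition \ref{isom}, $P$ and $P^{-1}$ have height at least $0$. So $\Gamma'$ has height at least $p\ep$.

On the other hand the entries of $\Gamma'$ lie in $R$. Let $x\in S$ and $y\in\F$, and suppose that $\Gamma'_{yx}\neq0$. Then (\ref{degbound}) gives
\[ p(v_x-v_y)+p\ep\leq\tfrac12\big(|\gamma|+|\bar x^p|-|\bar y^p|\big). \]
Since $\ell(x)\geq\ell(y)$, (\ref{star}) gives $p(v_x-v_y)\geq\frac12(|\bar x^p|-|\bar y^p|)-n$. Hence $p\ep\leq\frac12|\gamma|+n\leq2n$, contrary to hypothesis. So $\gamma\cup b_x=0$ for all $x\in S$.

By Lemma \ref{block} it follows that $\gamma\cup\QSt(a_x)=0$ for $x\in S$, and then $\QSt(\gamma\ast a_x)=0$ by (\ref{cartan}). The map $\QSt$ is injective because $\det P\neq0$, so $\gamma\cup a_x=\gamma\ast a_x=0$. Since $\gamma$ was arbitrary, the proposition follows from the description of the annihilator of $H^{>0}(N;\K)$ in Section \ref{steensec}.
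\end{proof}

For $p>2n/\ep$ we therefore have graded ideals $J=\iota(B)$ and $J'=\iota(B')$ of $QH(X)$, both of rank $r$. We draw two conclusions. The first is the congruence (\ref{introcong}).

\begin{prop}\label{cong}
Suppose that $p>2n/\ep$ and that $J'$ is a direct summand of the algebra $QH(X)$ concentrated in even degrees. Then
\[ \sum_{x\in S}\mu(\bar x^p)\equiv-dr\pmod p. \]
\end{prop}

\begin{proof}
By Lemma \ref{block}, Proposition \ref{fuchs} applies to the ideal $B$ and the elements $b_x$ with $x\in S$. These elements have even degree, and they lie in $\beta\,QH(M)[t]$ by Proposition \ref{kill}. Their reductions modulo $t$ span $B'$. The summands of a Frobenius algebra are mutually orthogonal, so the Poincar\'e pairing is nondegenerate on $J'$. Corollary \ref{fuchscor} now applies, and
\[ |b_x|-2d-m=n-\mu(\bar x^p)-2d-m=-\mu(\bar x^p)-d.\qedhere \]
\end{proof}

\begin{prop}\label{divis}
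If $p>2n/\ep$ then
\begin{equation}\label{ineq}
p\,O(1)-O(p)\leq(p-1)\,r\,(m-d).
\end{equation}
If equality holds then $J'$ is a direct summand of $QH(X)$ concentrated in even degrees.
\end{prop}

\begin{proof}
For $x\in S$ write $a_x=\beta\tilde a_x$ with $\tilde a_x$ homogeneous. By (\ref{cartan}),
\[ \QSt(a_x)=c_{\beta}t^{d(p-1)}\,\beta\cup\QSt(\tilde a_x). \]
So the entries of $P_S$ are divisible by $t^{d(p-1)}$, and $g$ is divisible by $t^{rd(p-1)}$. By Theorem \ref{swthm}(iv), the reduction modulo $t$ of $c_{\beta}^{-1}t^{-d(p-1)}P_S$ is the matrix of the $p$th power map $J\to J'$.

The element $g\in R$ is homogeneous of degree $2E$, where
\[ 2E=\sum_{x\in S}\big(p|\bar x|-|\bar x^p|\big)=(p-1)nr-p\,O(1)+O(p). \]
Since $\ord g=0$, the monomial $t^E$ occurs in $g$. Hence $E\geq rd(p-1)$. As $n-2d=m-d$, this is (\ref{ineq}).

If equality holds then $t^{-rd(p-1)}g$ is nonzero at $t=0$, so the matrix of the $p$th power map $J\to J'$ is invertible. Then $J$ has no nonzero homogeneous element of square zero, and so no nonzero homogeneous nilpotent element. Write $QH(X)$ as a direct sum of graded local algebras. The maximal ideal of each summand is nilpotent, so $J$ meets each summand either in zero or in the whole summand. In the latter case the summand is a graded field, and it is concentrated in even degrees because odd elements square to zero. Finally $J'$ is spanned by $p$th powers of elements of $J$ and has the same rank as $J$, so $J'=J$.
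\end{proof}

\section{Nonexistence of pseudo-rotations}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\phi$ is a pseudo-rotation of $M$. Replacing it by an iterate, we may assume that $\delta>2n$. We claim that for every large prime $p$ there is a twist for which $J'$ is a direct summand of $QH(X)$ concentrated in even degrees.

In case (a), take the twist supplied by Lemma \ref{twist}. Then every graded ideal of $QH(X)$ has this property.

In case (b), take the trivial twist. Dividing (\ref{ineq}) by $p$ and letting $p\to\infty$ gives $O(1)\leq r(m-d)$. The same argument applies to each $\phi^k$ with $k\geq1$, so
\[ O(k)\leq r(m-d)\leq0\qquad\mbox{for all }k\geq1. \]
By Lemma \ref{osc}(i), this forces $m=d$ and $O\equiv0$. Then equality holds in (\ref{ineq}), and the claim follows from Proposition \ref{divis}.

So in either case Proposition \ref{cong} applies for all large $p$. Put $\sigma=\sum_{x\in S}\Delta(\bar x)$, so that $\sum_{x\in S}\mu(\bar x^p)=p\sigma+O(p)$. The congruence then says that
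\[ \sigma+\frac{O(p)+dr}{p}\in\Z\qquad\mbox{for all large primes }p. \]
We have $|O(p)|\leq nr$, so letting $p\to\infty$ shows that $\sigma\in\Z$. Hence $(O(p)+dr)/p$ is an integer, and for large $p$ this integer must be zero. Thus $O(p)=-dr$ for all large primes $p$. Since $dr>0$, this contradicts Lemma \ref{osc}(ii).
\end{proof}

\begin{remark}\label{lastrmk}
Hypotheses (a) and (b) were used only to show that $J'$ is a direct summand. For a general monotone fiber of dimension greater than $\dim N$, the ideal $J'$ might be a proper ideal in a local summand of $QH(X)$. The Gram determinant in Corollary \ref{fuchscor} could then vanish, and our argument would give no information about the exponent at $t=0$.
\end{remark}

\end{document}
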